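\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\renewcommand{\restriction}{\mathbin\upharpoonright}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\PP}{\mathbb P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\power}{\mathcal P}
\newcommand{\sd}{\mathbin\triangle}
\newcommand{\tup}[1]{\langle#1\rangle}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\pos}{pos}

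\title[Lindel\"of spaces with points $G_\delta$]{Lindel\"of Spaces with Points $G_\delta$ up to the First Mahlo Cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the possible sizes of regular Lindel\"of spaces in which every point is a $G_\delta$. We first isolate a productive strengthening of the Lindel\"of property, defined by means of generic filters for the traces of posets on countable elementary submodels, and then use square sequences to carry it through a transfinite construction. It follows that in $L$ such spaces exist in arbitrarily large sizes below the first Mahlo cardinal. We also conclude, with no assumption on cardinal arithmetic, that if their sizes are bounded at all, then there is a Mahlo cardinal in $L$.
\end{abstract}
\maketitle

\section{Introduction}
A space \emph{has points $G_\delta$} if each of its singletons is an intersection of countably many open sets. This is the obvious weakening of first countability, and in compact Hausdorff spaces the two properties coincide. Arhangel'ski\u\i\ proved in \cite{Arh} that a first countable Lindel\"of Hausdorff space has at most $2^{\aleph_0}$ points, and asked what happens when first countability is weakened in this way. He showed that a Lindel\"of space with points $G_\delta$ is smaller than the first measurable cardinal, and Shelah \cite{Shelah} showed that its size is not weakly compact. For $T_1$ spaces nothing better can be said, since Juh\'asz \cite{Juhasz} constructed examples of arbitrarily large size below the first measurable cardinal.

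For Hausdorff or regular spaces the examples have been far smaller. Shelah \cite{Shelah} forced one of size $\aleph_2$ together with $\GCH$, and such a space exists in $L$ (see Velleman \cite{Velleman}). Gorelic \cite{Gorelic} forced one of size $2^{\aleph_1}$, with $\CH$ and with $2^{\aleph_1}$ as large as desired, and Dow \cite{Dow} obtained size $2^{\aleph_1}$ from $\lozenge^*$. Usuba \cite{Usuba} obtained size greater than $2^{\aleph_0}$ from, among other hypotheses, $\CH$ and $\square(\omega_2)$. None of these spaces has more than $2^{\aleph_1}$ points. Knight \cite{Knight} has published a construction, using flat morasses, of an example of size $\aleph_\omega$ consistent with $\GCH$, and we know of no example larger than $\beth_\omega$. This leaves the problem of whether there is \emph{any} bound short of a large cardinal. We refer to Tall \cite{Tall} for the history of these questions.

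The difficulty lies in the points of large character. The natural way to make such a point a $G_\delta$ is to replace it by a Lindel\"of fibre, as in \cite{Dow} and \cite{Usuba}. When the character is at least $\aleph_2$, however, the fibre is approached through points which have already been replaced by fibres of their own. One is then led to products of fibres, and the Lindel\"of property is not productive.

We deal with this by a reduction resembling one in the work of Asper\'o, Cox, Karagila, and Weiss \cite{ACKW} on strongly proper forcing, which builds on Mitchell \cite{Mitchell}. They replace a large poset by its trace on an elementary submodel. This is used to show that new sequences come from Cohen forcing, and, in their weak reflection lemma, that a filter on the trace does the work of a filter on the whole poset. We apply our reduction to the poset of positive sets of a $\sigma$-ideal on a space. Its trace on a countable model is a countable poset, and we ask that a generic filter for the trace should converge, with respect to all neighbourhoods and not only those in the model. This implies the Lindel\"of property. Since one filter can meet countably many demands, it also passes to countable products. The filters we need exist in $V$, so we never pass to a generic extension, and the iterations of \cite{ACKW} are not used.

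Our main result is that if no regular cardinal $\mu\leq\lambda$ is Mahlo in $L$, then there is a zero-dimensional Hausdorff space of size $\lambda^{\aleph_0}$, with points $G_\delta$, whose countable power is Lindel\"of. Thus it is consistent with $\GCH$ that there are regular Lindel\"of spaces with points $G_\delta$ of arbitrarily large size, and no bound below the first Mahlo cardinal is provable. We do not obtain an example of size greater than $2^{\aleph_0}$ in $\ZFC$ alone. We do show that a model without one contains a cardinal which is Mahlo in $L$, regardless of the size of the continuum.

The proof is an induction on ordinals $\theta$, in which we construct a space with a continuous map to $\theta+1$. In Section~\ref{squares} we collect the combinatorial principles that we need. In Section~\ref{gluing} we glue spaces together along a club, which takes care of singular ordinals and of the proper initial segments of a regular cardinal. In Section~\ref{top} we put a fibre over the regular cardinal itself. The induction is carried out in Section~\ref{main}, and Section~\ref{beyond} lists what remains open.

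\section{Preliminaries}
All the spaces we construct have a base of clopen sets and have points $G_\delta$, so they are Hausdorff and regular. From now on ``space'' means zero-dimensional Hausdorff space. For a set of ordinals $C$ we write $\acc(C)=\{\beta\in C\mid\beta=\sup(C\cap\beta)>0\}$. We say that an ordinal is \emph{long} if it has uncountable cofinality, and \emph{short} otherwise. So $0$ and the successor ordinals are short. We denote by $\Lambda_\theta$ the space $\theta+1$ in which every short ordinal is isolated and the basic neighbourhoods of a long ordinal $\delta$ are the intervals $(\beta,\delta]$.

\subsection{Cohen completeness}
Let $\cI$ be a proper $\sigma$-ideal on a set $A$, and let $\PP_\cI$ be $\power(A)\setminus\cI$ ordered by inclusion. A statement holds for \emph{almost all} $a\in B$ if the set of $a\in B$ for which it fails is in $\cI$. Given a filter $G$ on a suborder of $\PP_\cI$, a statement holds \emph{$G$-almost everywhere} if, for some $B\in G$, it holds for almost all $a\in B$.

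\begin{definition}
A function $f$ into a space $X$, defined on a member of $G$, \emph{converges to $x$ along $G$} if for every neighbourhood $U$ of $x$ we have $f(a)\in U$ $G$-almost everywhere.
\end{definition}

This is ordinary convergence along a proper filter on $A$. Limits are therefore unique, they are preserved by continuous maps, and closed sets are closed under them. If the topology of $X$ is generated by a family of maps, then convergence may be tested one map at a time.

We say that something holds for \emph{all sufficiently generic} filters on a countable poset if it holds for every filter meeting a suitable countable family of dense sets. Such filters exist, and countably many requirements of this kind can be imposed at once.

\begin{definition}
A space $X$ is \textbf{Cohen complete} if for every proper $\sigma$-ideal $\cI$ on a set $A$ and every $f\colon A\to X$ there are club many countable $\cA\subseteq\power(A)$ such that $f$ converges along all sufficiently generic filters on $\PP_\cI\cap\cA$.
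\end{definition}

To verify this we will always fix a large regular $\chi$ and a countable $N\prec H(\chi)$ containing $\cI$, $f$, and the objects used to define $X$, and prove that $f$ converges along all sufficiently generic $G\subseteq\PP_\cI\cap N$. This is enough, since the sets $N\cap\power(A)$ include a club. We always require that $G$ meets every dense subset of $\PP_\cI$ lying in $N$, and that it is as in the next lemma.

\begin{lemma}\label{generic}
The following hold for all sufficiently generic $G\subseteq\PP_\cI\cap N$ and all functions $h\in N$ whose domain is in $G$.
\begin{enumerate}
\item If $h$ maps into a Cohen complete space $Y\in N$, then $h$ converges along $G$.
\item If $h$ has countable range, then it is constant on a member of $G$.
\item If $h$ maps into $\Lambda_\theta$, then there are $B\in G$ and $\delta\in N$ such that $h\leq\delta$ on $B$ and, for each $\beta<\delta$, $h(a)>\beta$ for almost all $a\in B$. In particular, $h$ converges to $\delta$.
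\end{enumerate}
\end{lemma}
\begin{proof}
There are only countably many $h$ and $Y$ to consider. For (1), extend $h$ to $A$ inside $N$. Some club witnessing the definition for this function lies in $N$, and so it contains $N\cap\power(A)$. Clause (2) holds because $\cI$ is a $\sigma$-ideal. For (3), given a positive subset $C$ of the domain of $h$, let $\delta$ be least such that $B=\{a\in C\mid h(a)\leq\delta\}$ is positive. This shows that the required sets $B$ are dense below the domain of $h$. If $\delta$ is short, then $h(a)=\delta$ for almost all $a\in B$, so $h$ converges in this case as well.
\end{proof}

\begin{proposition}\label{closure}
Cohen complete spaces are Lindel\"of. Closed subspaces, countable sums, and countable products of Cohen complete spaces are Cohen complete.
\end{proposition}
\begin{proof}
Suppose that $\mathcal U$ is an open cover of a Cohen complete space $X$ with no countable subcover, and let $\cI$ be the $\sigma$-ideal on $X$ that it generates. The identity converges to some $x$ along some $G$. Choose $U\in\mathcal U$ containing $x$. Then $B\setminus U\in\cI$ for some $B\in G$, and hence $B\in\cI$, which is impossible.

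The case of closed subspaces is immediate. A function into a countable sum maps a member of $G$ into a single summand, by Lemma~\ref{generic}(2). For a function into a countable product, apply Lemma~\ref{generic}(1) to each coordinate.
\end{proof}

\begin{definition}
A \textbf{line over $\theta$} is a Cohen complete space $Z$ with points $G_\delta$, together with a continuous map $\pos\colon Z\to\Lambda_\theta$ under which every short ordinal $\xi\leq\theta$ has exactly one preimage.
\end{definition}

We call $\pos(z)$ the \emph{position} of $z$, and we identify a short ordinal with its preimage, which is an isolated point. The clopen set $Z_{\leq\xi}=\{z\mid\pos(z)\leq\xi\}$ is a line over $\xi$. A \emph{ray over $\mu$} is a space $Z$ with a continuous map $\pos\colon Z\to\Lambda_\mu\setminus\{\mu\}$ such that $Z_{\leq\xi}$ is a line over $\xi$ for every $\xi<\mu$.

\section{The combinatorial ingredients: squares and coherent sequences}\label{squares}
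Throughout this section $\mu$ is an uncountable regular cardinal.

\begin{definition}
A \emph{regressive square} on $\mu$ consists of a club $D\subseteq\mu$ and a sequence $\tup{C_\delta\mid\delta<\mu\text{ limit}}$ such that:
\begin{enumerate}
\item $C_\delta$ is a club of $\delta$, and $C_\beta=C_\delta\cap\beta$ whenever $\beta\in\acc(C_\delta)$;
\item if $\delta\in\acc(D)$, then $\ot(C_\delta)<\delta$ and $\acc(C_\delta)\subseteq\acc(D)$.
\end{enumerate}
\end{definition}

A $\square_\kappa$-sequence gives a regressive square on $\kappa^+$: take $D=\kappa^+\setminus\kappa$, and replace $C_\delta$ by $C_\delta\setminus\kappa$ for $\delta>\kappa$. More generally we can use Jensen's global square (see \cite{Jensen} and \cite[Chapter~VI]{Devlin}).

\begin{fact}[Jensen]
In $L$ there is a sequence of clubs $C^*_\delta\subseteq\delta$, indexed by the singular limit ordinals, such that $\ot(C^*_\delta)<\delta$, and such that every $\beta\in\acc(C^*_\delta)$ is singular and satisfies $C^*_\beta=C^*_\delta\cap\beta$.
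\end{fact}

\begin{proposition}\label{fromL}
If $\mu$ is not Mahlo in $L$, then there is a regressive square on $\mu$.
\end{proposition}
\begin{proof}
Let $D\in L$ be a club of $\mu$ consisting of limit ordinals which are singular in $L$. Suppose that $\delta\in\acc(D)$. If $C^*_\delta\cap D$ is unbounded in $\delta$, let $C_\delta=C^*_\delta\cap D$. Otherwise $\cf(\delta)=\omega$, and we let $C_\delta$ be a cofinal subset of order type $\omega$. For a limit ordinal $\delta\notin\acc(D)$ let $C_\delta=[\sup(D\cap\delta),\delta)$. In each of the three cases, every $\beta\in\acc(C_\delta)$ falls under the same case as $\delta$, and $C_\beta=C_\delta\cap\beta$.
\end{proof}

\begin{definition}
A \emph{coherent sequence} on $\mu$ is a sequence $\tup{e_\xi\mid\xi<\mu}$, where $e_\xi$ is a set of successor ordinals ${\leq}\,\xi$, such that
\[d(\xi,\xi')=(e_\xi\sd e_{\xi'})\cap(\min\{\xi,\xi'\}+1)\]
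is finite for all $\xi,\xi'<\mu$. It is \emph{nontrivial} if there is no $e\subseteq\mu$ such that $(e\cap(\xi+1))\sd e_\xi$ is finite for every $\xi<\mu$.
\end{definition}

That squares yield such sequences is known, and is an instance of Todor\v{c}evi\'c's method of walks (see \cite{Walks} and \cite{Koenig}). We prove the version we need.

\begin{proposition}\label{coherent}
If there is a regressive square on $\mu$, then there is a nontrivial coherent sequence on $\mu$.
\end{proposition}
\begin{proof}
We may add $0$ to every $C_\delta$. Define $f_\delta\colon\delta\to\omega$ by recursion. Let $f_0=\varnothing$, and let $f_{\xi+1}$ extend $f_\xi$ by the value $0$. If $\delta$ is a limit ordinal and $\gamma^-<\gamma$ are consecutive elements of $C_\delta$, let $f_\delta(\gamma^-)=f_\gamma(\gamma^-)+1$, and let $f_\delta$ agree with $f_\gamma$ on $(\gamma^-,\gamma)$. Note that $f_\delta\restriction\beta=f_\beta$ for $\beta\in\acc(C_\delta)$.

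By induction on $\delta$, the functions $f_\delta\restriction\xi$ and $f_\xi$ differ in finitely many places for every $\xi<\delta$. For the limit case, let $\beta$ be the largest element of $\acc(C_\delta)\cup\{0\}$ which is at most $\xi$. Then $f_\delta\restriction\beta=f_\beta$, and $[\beta,\xi)$ meets only finitely many of the intervals $[\gamma^-,\gamma)$, so the induction hypothesis applies.

\begin{claim}
Let $\beta\leq\delta$ with $\beta$ a limit ordinal. If $f_\delta\restriction\beta\neq f_\beta$, then $f_\delta$ is the greater at the last place where they differ. If $\delta>\beta$ is a limit ordinal and $\beta\notin\acc(C_\delta)$, then $f_\delta\restriction\beta\neq f_\beta$.
\end{claim}
\begin{proof}
We use induction on $\delta$. Only the case in the second sentence needs an argument. Let $\gamma^-=\max(C_\delta\cap\beta)$ and $\gamma=\min(C_\delta\setminus\beta)$. If $f_\gamma$ and $f_\beta$ agree on $[\gamma^-,\beta)$, then the last difference between $f_\delta$ and $f_\beta$ is at $\gamma^-$, where $f_\delta$ is greater. Otherwise $f_\gamma$ is greater than $f_\beta$ at their last difference, which lies in $[\gamma^-,\beta)$, and the same is then true of $f_\delta$.
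\end{proof}

Let $e_\xi=\{\omega\cdot\zeta+f_\xi(\zeta)+1\mid\zeta<\xi\}\cap(\xi+1)$. This is a coherent sequence. Suppose that $e$ witnesses its triviality. By pressing down, there is a stationary set of $\delta\in\acc(D)$, with $\omega\cdot\delta=\delta$, on which both $(e\cap\delta)\sd e_\delta$ and $\ot(C_\delta)$ are constant. For $\beta<\delta$ in this set we have $e_\delta\cap\beta=e_\beta$, and so $f_\delta\restriction\beta=f_\beta$. By the claim $\beta\in\acc(C_\delta)$. But then $\ot(C_\beta)<\ot(C_\delta)$, a contradiction.
\end{proof}

\section{Gluing lines along a club}\label{gluing}
\begin{lemma}[Gluing Lemma]\label{glue}
Let $D$ be a set of ordinals containing $0$ which is either closed or a club of its supremum. Assume the following.
\begin{enumerate}
\item There is a line over every $\gamma\in D\setminus\acc(D)$.
\item Every long $\delta\in\acc(D)$ is given a club $C_\delta\subseteq\delta$ with $\ot(C_\delta)<\delta$, in such a way that every long $\beta\in\acc(C_\delta)$ is in $\acc(D)$ and satisfies $C_\beta=C_\delta\cap\beta$.
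\end{enumerate}
Then there are lines $Z_{\leq\gamma}$ over $\gamma$, for $\gamma\in D$, each of which is an initial segment of the later ones.
\end{lemma}
\begin{proof}
We define $Z_{\leq\gamma}$ by recursion, starting with a single point. If $\gamma^-<\gamma$ are consecutive in $D$, take a line over $\gamma$, and let $Z_{\leq\gamma}$ be the sum of $Z_{\leq\gamma^-}$ and the part of that line with positions in $(\gamma^-,\gamma]$.

Suppose that $\delta\in\acc(D)$, and let $Z_{<\delta}$ be the union of the earlier spaces, each of them clopen in it. If $\delta$ is short, then $Z_{<\delta}$ is a countable sum of Cohen complete spaces, and we add one isolated point at position $\delta$. Proposition~\ref{closure} shows that we obtain a line in all the cases so far.

Now let $\delta$ be long, and let $j=\ot(C_\delta)$. Since $j<\delta$, the line $Z_{\leq j}$ has already been defined. For each $q\in Z_{\leq j}$ of position $j$ we add a point $\tup{\delta,q}$ of position $\delta$. Define $\psi_\delta\colon Z_{\leq\delta}\to Z_{\leq j}$ as follows, where $\beta=\pos(z)$.
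\begin{itemize}
\item If $\beta$ is long and belongs to $\acc(C_\delta)\cup\{\delta\}$, then $z$ has the form $\tup{\beta,q}$, and we let $\psi_\delta(z)=q$.
\item Otherwise $\ot(C_\delta\cap\beta)$ is short, and we let $\psi_\delta(z)$ be this ordinal.
\end{itemize}
In both cases
\begin{equation}\label{position}
\pos(\psi_\delta(z))=\ot(C_\delta\cap\pos(z)).
\end{equation}

The map $\psi_\delta$ is continuous on $Z_{<\delta}$. Indeed, if $\beta\in\acc(C_\delta)$ is long, then $\psi_\delta$ agrees on the open set $Z_{\leq\beta}$ with $\psi_\beta$, which was made continuous at stage $\beta$. Near every point of any other position, $\psi_\delta$ is constant.

Give $Z_{\leq\delta}$ the topology generated by the open subsets of $Z_{<\delta}$ and by the map $\psi_\delta$. Then $Z_{<\delta}$ keeps its topology, and the sets $\psi_\delta^{-1}[U]$, for $U$ a clopen neighbourhood of $q$, form a base at $\tup{\delta,q}$. By \eqref{position}, for $\beta\in C_\delta$ the set $Z_{\leq\beta}$ is the preimage under $\psi_\delta$ of $Z_{\leq\ot(C_\delta\cap\beta)}$, so it is clopen. Hence $Z_{\leq\delta}$ has a clopen base and $\pos$ is continuous. Again by \eqref{position}, $\psi_\delta^{-1}\{q\}=\{\tup{\delta,q}\}$ when $q$ has position $j$, so points are $G_\delta$.

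It remains to check Cohen completeness. Fix $f\colon A\to Z_{\leq\delta}$, $N$, and $G$ as usual, and let $\beta\in N$ be the limit of $\pos\circ f$. If $\beta<\delta$, then $f$ maps a member of $G$ into the Cohen complete space $Z_{\leq\beta}\in N$, and so it converges. If $\beta=\delta$, let $q$ be the limit of $\psi_\delta\circ f$. By \eqref{position}, $\pos\circ\psi_\delta\circ f$ converges to $j$. Therefore $\pos(q)=j$, and $f$ converges to $\tup{\delta,q}$.
\end{proof}

\section{Completing a ray to a line}\label{top}
\begin{theorem}\label{cap}
Let $\mu$ be an uncountable regular cardinal. If there is a ray over $\mu$ and there is a nontrivial coherent sequence on $\mu$, then there is a line over $\mu$.
\end{theorem}

Fix a ray $Z$ and a nontrivial coherent sequence $\tup{e_\xi\mid\xi<\mu}$. The finite modifications of the sets $e_\xi$ form a tree with no cofinal branch, and its branches with no upper bound in the tree are the natural candidates for points of position $\mu$. For $\mu=\omega_1$ this is the classical branch space of an Aronszajn tree (see \cite{Trees}). For larger $\mu$ the places at which we modify $e_\xi$ can themselves converge to a long ordinal, so we allow these places to be arbitrary points of $Z$. The proof of Theorem~\ref{cap} takes up this section.

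Add to $Z$ an isolated point $*$, and put $\pos(*)=\mu$. Let $S$ be the set of all $s\in(Z\cup\{*\})^\omega$ such that
\[\pos(s(0))\leq\pos(s(1))\leq\dots\]
and no successor ordinal occurs twice in $s$. Both requirements are closed in the product topology. The \emph{entries} of $s$ are its terms other than $*$, and we call $s$ \emph{finite} or \emph{infinite} according to the number of its entries. The infinite sequences form a closed set. For $\xi<\mu$ let $S_\xi=S\cap(Z_{\leq\xi}\cup\{*\})^\omega$. This space has points $G_\delta$, and by Proposition~\ref{closure} it is Cohen complete.

We need two operations on $S$. First, $s\restriction\xi$ is obtained by replacing every entry of position greater than $\xi$ by $*$. Second, for a successor ordinal $\zeta<\mu$ we define $\tau_\zeta(s)$ as follows. If all the terms of $s$ have position less than $\zeta$, then $\tau_\zeta(s)=s$. Otherwise, consider the first term of position at least $\zeta$. If this term is $\zeta$ we delete it, and if it is not we insert $\zeta$ in front of it.

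Both operations are continuous. For the second, the $k$th term of $\tau_\zeta(s)$ is one of $\zeta$, $s(k-1)$, $s(k)$, and $s(k+1)$, and the choice among them is made by clopen conditions on finitely many terms. The maps $\tau_\zeta$ are commuting involutions which preserve finiteness. If $s$ is finite, then $\tau_\zeta$ reverses whether $\zeta$ occurs in $s$, and it does not affect the occurrence of any other point. For a finite set $F$ of successor ordinals let $\tau_F$ be the composition of the maps $\tau_\zeta$ for $\zeta\in F$. Directly from the definitions,
\begin{equation}\label{toggle}
\tau_F\circ\tau_{F'}=\tau_{F\sd F'}\qquad\text{and}\qquad\tau_F(s)\restriction\xi=\tau_{F\cap(\xi+1)}(s\restriction\xi).
\end{equation}

For $\xi\leq\xi'<\mu$ define the continuous map $\sigma_{\xi\xi'}\colon S_{\xi'}\to S_\xi$ by
\[\sigma_{\xi\xi'}(s)=\tau_{d(\xi,\xi')}(s\restriction\xi).\]
By \eqref{toggle}, $\sigma_{\xi\xi'}\circ\sigma_{\xi'\xi''}=\sigma_{\xi\xi''}$. A \emph{thread} is a sequence $r=\tup{r_\xi\mid\xi<\mu}$ such that $r_\xi\in S_\xi$, $r_\xi=\sigma_{\xi\xi'}(r_{\xi'})$ whenever $\xi\leq\xi'$, and some $r_\xi$ is infinite.

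\begin{claim}\label{thread}
Let $s\in S_\xi$ be infinite. For each $\xi'\geq\xi$, the only preimage of $s$ under $\sigma_{\xi\xi'}$ is $\tau_{d(\xi,\xi')}(s)$. Consequently there is exactly one thread $r$ with $r_\xi=s$.
\end{claim}
\begin{proof}
The sequence $\tau_{d(\xi,\xi')}(s)$ lies in $S_\xi$, and it is a preimage by \eqref{toggle}. If $s'$ is any preimage, then $s'\restriction\xi=\tau_{d(\xi,\xi')}(s)$ is infinite, and so $s'=s'\restriction\xi$. Since the maps $\sigma$ commute, these unique preimages and the images of $s$ form a thread.
\end{proof}

We now define the line $Q$. Its points are of two kinds:
\begin{itemize}
\item the threads, which have position $\mu$;
\item the pairs $\tup{z,s}$, where $z\in Z$ and $s\in S_{\pos(z)}$ is finite, and $s$ has no entries if $\pos(z)$ is short. Such a pair has position $\pos(z)$.
\end{itemize}
For $\xi<\mu$ define $t_\xi\colon Q\to S_\xi$ by
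\[t_\xi(r)=r_\xi\qquad\text{and}\qquad t_\xi(z,s)=\tau_{d(\xi,\pos(z))}(s\restriction\xi).\]
Define $u_\xi\colon Q\to Z_{\leq\xi}\cup\{*\}$ by letting $u_\xi(z,s)=z$ if $\pos(z)\leq\xi$, and $u_\xi(x)=*$ for every other $x\in Q$. We give $Q$ the topology generated by all the maps $t_\xi$ and $u_\xi$.

This topology has a clopen base, the maps $u_\xi$ make $\pos$ continuous, and every short ordinal has exactly one preimage. Two further identities follow from \eqref{toggle}. For $x\in Q$,
\begin{align}
t_\xi(x)&=\sigma_{\xi\xi'}(t_{\xi'}(x))&&\text{if }\xi\leq\xi'\text{ and }\xi\leq\pos(x),\label{down}\\
t_\xi(x)&=\tau_{d(\delta,\xi)}(t_\delta(x))&&\text{if }\pos(x)\leq\delta\leq\xi\text{ and }d(\delta,\xi)\subseteq\pos(x)+1.\label{up}
\end{align}

\begin{claim}
$Q$ has points $G_\delta$.
\end{claim}
\begin{proof}
If $\pos(z)=\delta$, then $\tup{z,s}$ is the only point of $u_\delta^{-1}\{z\}\cap t_\delta^{-1}\{s\}$. Let $r$ be a thread, and choose $\xi$ with $r_\xi$ infinite. The value of $t_\xi$ at a pair is always finite, so $t_\xi^{-1}\{r_\xi\}=\{r\}$ by Claim~\ref{thread}.
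\end{proof}

It remains to prove that $Q$ is Cohen complete. Fix $\cI$ and $f\colon A\to Q$. We say that $C\in\PP_\cI$ is \emph{tame} if, for every $\xi<\mu$, almost all $a\in C$ are such that $\pos(f(a))>\xi$ and $t_\xi(f(a))$ is finite. Positive subsets of tame sets are tame.

We identify $e_\xi$ with its characteristic function. For a successor ordinal $\zeta<\mu$ define $b_\zeta\colon A\to 2$ by declaring that $b_\zeta(a)\neq e_\zeta(\zeta)$ exactly when $\zeta$ occurs in $t_\zeta(f(a))$. By \eqref{down}, if $\zeta\leq\xi$, $\zeta\leq\pos(f(a))$, and $t_\xi(f(a))$ is finite, then
\begin{equation}\label{bit}
\zeta\text{ occurs in }t_\xi(f(a))\quad\Longleftrightarrow\quad b_\zeta(a)\neq e_\xi(\zeta).
\end{equation}
The following claim is the one place where nontriviality is used.

\begin{claim}\label{split}
If $C$ is tame and $\zeta_0<\mu$, then there is a successor ordinal $\zeta\in(\zeta_0,\mu)$ such that $b_\zeta$ takes each of its two values on a positive subset of $C$.
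\end{claim}
\begin{proof}
Suppose not. Let $e$ consist of $e_{\zeta_0}$ together with the successor ordinals $\zeta\in(\zeta_0,\mu)$ such that $b_\zeta(a)=1$ for almost all $a\in C$. By nontriviality, there is some $\xi$ for which $(e\cap(\xi+1))\sd e_\xi$ is infinite. By coherence, this set has a countably infinite subset $F\subseteq(\zeta_0,\xi]$. By \eqref{bit}, each $\zeta\in F$ occurs in $t_\xi(f(a))$ for almost all $a\in C$. As $\cI$ is a $\sigma$-ideal, $t_\xi(f(a))$ is infinite for almost all $a\in C$, contrary to tameness.
\end{proof}

Fix $N$ as usual, and let $\eta=\sup(N\cap\mu)<\mu$. For $\zeta_0\in N\cap\mu$, let $E_{\zeta_0}$ be the set of all $C\in\PP_\cI\cap N$ such that either
\begin{itemize}
\item $C$ has no tame subset, or
\item $C$ is tame and, for some successor ordinal $\zeta\in N\cap(\zeta_0,\mu)$, the function $b_\zeta$ has the constant value $1-e_\eta(\zeta)$ on $C$.
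\end{itemize}
By Claim~\ref{split} and elementarity, $E_{\zeta_0}$ is dense in $\PP_\cI\cap N$. Let $G$ be as in Lemma~\ref{generic}, and such that it also meets these countably many sets. Apply Lemma~\ref{generic}(3) to $\pos\circ f$ to obtain $B\in G$ and $\delta\in N$ with $\delta\leq\mu$.

\begin{claim}
If $\delta<\mu$, then $f$ converges along $G$.
\end{claim}
\begin{proof}
If $\delta$ is short, then $f$ is $G$-almost everywhere constant. So assume that $\delta$ is long. Let $z$ and $s$ be the limits of $u_\delta\circ f$ and $t_\delta\circ f$, which exist by Lemma~\ref{generic}(1). Then $\pos(z)=\delta$. The values of $f$ on $B$ are pairs, so the values of $t_\delta\circ f$ on $B$ are finite. By Lemma~\ref{generic}(2) they have a fixed number of entries on a member of $G$, and therefore $s$ is finite. Thus $x=\tup{z,s}$ is a point of $Q$.

For $\xi<\delta$ we have $u_\xi\circ f=*$ $G$-almost everywhere, and for $\xi\geq\delta$ we have $u_\xi\circ f=u_\delta\circ f$ on $B$. So $u_\xi\circ f$ converges to $u_\xi(x)$ for every $\xi$. If $\xi<\delta$, then \eqref{down}, with $\xi'=\delta$, applies both to $x$ and $G$-almost everywhere to $f(a)$. If $\xi\geq\delta$, then the same is true of \eqref{up}, because $d(\delta,\xi)$ is a finite set of successor ordinals and so is bounded below $\delta$. In either case, continuity shows that $t_\xi\circ f$ converges to $t_\xi(x)$. Hence $f$ converges to $x$.
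\end{proof}

Assume from now on that $\delta=\mu$. Then for every $\xi<\mu$ we have $\pos(f(a))>\xi$ for almost all $a\in B$, and so every instance of \eqref{down} holds for $f(a)$ $G$-almost everywhere. For $\xi\in N\cap\mu$ let $s_\xi\in S_\xi$ be the limit of $t_\xi\circ f$. By continuity, $s_\xi=\sigma_{\xi\xi'}(s_{\xi'})$ for $\xi\leq\xi'$ in $N\cap\mu$.

\begin{claim}\label{limit}
There is a thread $r$ such that $r_\xi=s_\xi$ for all $\xi\in N\cap\mu$, and such that for every $\xi'\in[\eta,\mu)$ the sequence $r_{\xi'}$ is infinite and all its entries have position less than $\eta$.
\end{claim}
\begin{proof}
If some $s_\xi$ is infinite, then the thread through it is as required, by Claim~\ref{thread}. So suppose that all of them are finite.

Every positive subset of $B$ is either tame, or has a positive subset on which some $t_\xi\circ f$ takes only infinite values. If $G$ contained a set of the latter kind, then by elementarity we could take $\xi\in N$, and $s_\xi$ would be infinite. So $G$ contains a tame set.

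For $\xi\in N\cap\mu$ let $s'_\xi=\tau_{d(\xi,\eta)}(s_\xi)$. By \eqref{toggle}, $s'_{\xi'}\restriction\xi=s'_\xi$ for $\xi\leq\xi'$ in $N\cap\mu$. The lists of entries of these finite sequences thus end-extend one another, and their union determines some $s\in S_\eta$. All the entries of $s$ have position less than $\eta$, and $\sigma_{\xi\eta}(s)=s_\xi$ for every $\xi\in N\cap\mu$.

We show that $s$ is infinite. Let $\zeta_0\in N\cap\mu$, and choose $C\in G\cap E_{\zeta_0}$. Since $G$ contains a tame set, $C$ has a tame subset. So there is a successor ordinal $\zeta\in N\cap(\zeta_0,\mu)$ such that $b_\zeta=1-e_\eta(\zeta)$ on $C$. There are two cases.
\begin{itemize}
\item If $e_\zeta(\zeta)=e_\eta(\zeta)$, then $\zeta$ occurs in $t_\zeta(f(a))$ for all $a\in C$. By Lemma~\ref{generic}(2) it occurs at a fixed place on a member of $G$, so it occurs in $s_\zeta$. Here $\zeta\notin d(\zeta,\eta)$.
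\item If $e_\zeta(\zeta)\neq e_\eta(\zeta)$, then $\zeta$ occurs in $t_\zeta(f(a))$ for no $a\in C$. As $\zeta$ is isolated, it does not occur in $s_\zeta$. Here $\zeta\in d(\zeta,\eta)$.
\end{itemize}
In both cases $\zeta$ occurs in $s'_\zeta$, and therefore in $s$. Since $\zeta_0$ was arbitrary, $s$ is infinite.

Let $r$ be the thread with $r_\eta=s$. For $\xi'\geq\eta$ we have $r_{\xi'}=\tau_{d(\eta,\xi')}(s)$, and $d(\eta,\xi')\subseteq\eta$ because $\eta$ is a limit ordinal. So $r$ is as required.
\end{proof}

\begin{claim}
$f$ converges to $r$ along $G$.
\end{claim}
\begin{proof}
Let $\xi'<\mu$. We have $u_{\xi'}\circ f=*=u_{\xi'}(r)$ $G$-almost everywhere, so it is enough to show that $t_{\xi'}\circ f$ converges to $r_{\xi'}$. If $\xi'<\eta$, choose $\xi\in N\cap\mu$ above $\xi'$ and apply the continuous map $\sigma_{\xi'\xi}$ to $t_\xi\circ f$.

Suppose that $\xi'\geq\eta$, and fix $k<\omega$. By Claim~\ref{limit}, there is $\xi\in N\cap\mu$ such that $\pos(r_{\xi'}(k))\leq\xi$. By \eqref{down},
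\[t_{\xi'}(f(a))\restriction\xi=\tau_{d(\xi,\xi')}(t_\xi(f(a)))\]
holds $G$-almost everywhere, and the right-hand side converges to $\tau_{d(\xi,\xi')}(r_\xi)=r_{\xi'}\restriction\xi$. The $k$th term of this limit is $r_{\xi'}(k)$, which is not $*$. Hence, $G$-almost everywhere, the $k$th term of $t_{\xi'}(f(a))\restriction\xi$ is not $*$, and so it equals the $k$th term of $t_{\xi'}(f(a))$. The latter therefore converges to $r_{\xi'}(k)$.
\end{proof}

So $Q$ is Cohen complete, and Theorem~\ref{cap} is proved.\qed

\section{Reaching the first Mahlo cardinal}\label{main}
We can now put the two constructions together.

\begin{theorem}\label{mainthm}
Let $\lambda$ be an infinite cardinal, and suppose that every uncountable regular $\mu\leq\lambda$ carries a regressive square. This holds, in particular, if no such $\mu$ is Mahlo in $L$. Then there is a zero-dimensional Hausdorff space $X$ with points $G_\delta$ such that $|X|=\lambda^{\aleph_0}$ and $X^\omega$ is Lindel\"of.
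\end{theorem}
\begin{proof}
The second sentence is Proposition~\ref{fromL}. We show by induction that there is a line over every $\theta\leq\lambda$. For $\theta\leq\omega$ we take a discrete space, and at successor steps we add an isolated point.

Suppose that $\theta$ is a singular limit ordinal. Let $C\subseteq\theta$ be a club of order type $\cf(\theta)$ with $\min C>\cf(\theta)$. Apply Lemma~\ref{glue} to $D=\{0\}\cup C\cup\{\theta\}$, with $C_\delta=C\cap\delta$. Then $Z_{\leq\theta}$ is a line over $\theta$.

Suppose that $\theta$ is regular and uncountable, and take a regressive square on $\theta$ with club $D$. Apply Lemma~\ref{glue} to $D\cup\{0\}$. The union of the resulting lines, with each of them open, is a ray over $\theta$. By Proposition~\ref{coherent} there is a nontrivial coherent sequence on $\theta$, so Theorem~\ref{cap} gives a line over $\theta$.

Each step of the construction involves only unions of at most $\lambda$ sets, finite products, and countable powers, since a thread is determined by a single coordinate. So the line $Q$ over $\lambda$ that we obtain satisfies $\lambda\leq|Q|\leq\lambda^{\aleph_0}$. Let $X=Q^\omega$. This space has size $\lambda^{\aleph_0}$ and has points $G_\delta$, and $X^\omega$ is Lindel\"of by Proposition~\ref{closure}.
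\end{proof}

\begin{corollary}
Assume $V=L$, and let $\lambda$ be a cardinal of uncountable cofinality with no Mahlo cardinal ${\leq}\,\lambda$. Then there is a regular Lindel\"of space with points $G_\delta$ of size $\lambda$. In particular, it is consistent relative to $\ZFC$ that $\GCH$ holds and there are such spaces of arbitrarily large size.\qed
\end{corollary}

\begin{corollary}\label{strength}
If every regular Lindel\"of space with points $G_\delta$ has size at most $\kappa$, then some regular cardinal $\mu\leq\kappa^+$ is Mahlo in $L$.\qed
\end{corollary}

Under $\CH$ and for $\kappa=2^{\aleph_0}$, Usuba's theorem \cite{Usuba} already gives a cardinal which is weakly compact in $L$. Corollary~\ref{strength} applies to every $\kappa$ and to every value of the continuum.

\section{Passing a Mahlo cardinal, or dropping the squares?}\label{beyond}
A Mahlo cardinal carries no regressive square, since every club in it has a regular accumulation point. So our induction stops at the first Mahlo cardinal, well below the cardinals which appear in the theorems of Shelah and Arhangel'ski\u\i. Theorem~\ref{cap} needs only a ray and a nontrivial coherent sequence. What we lack at a Mahlo cardinal is the ray.

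\begin{question}
Assume $V=L$. Is there a line over every ordinal below the first weakly compact cardinal?
\end{question}

\begin{question}
Is it consistent that there is a measurable cardinal, and that there are regular Lindel\"of spaces with points $G_\delta$ of arbitrarily large size below the first one?
\end{question}

The remaining part of Arhangel'ski\u\i's problem concerns models in which squares fail. By Corollary~\ref{strength}, a positive answer to the next question requires large cardinals.

\begin{question}
Is it consistent that every regular Lindel\"of space with points $G_\delta$ has size at most $2^{\aleph_0}$, or at least that the sizes of these spaces are bounded below the first inaccessible cardinal?
\end{question}

\end{document}
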